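\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Half}{\textnormal{\textsc{Half}}}

\title{Sparse Temporal Spanners with Stretch Three: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{temporal clique} is a complete graph on $n$ vertices whose edges carry time-labels, and a path is \emph{temporal} if its labels never decrease. A \emph{temporal $\alpha$-spanner} of the clique is a subgraph in which every vertex reaches every other one by a temporal path with at most $\alpha$ edges. Bil\`o, D'Angelo, Gual\`a, Leucci, and Rossi [ESA 2022] used a hierarchy of clusterings to build, for every integer $k\ge 1$, a temporal $(2k-1)$-spanner with $O(kn^{1+1/k}\log^{1-1/k}n)$ edges.

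We give a short, self-contained proof of a stronger statement: a temporal $3$-spanner with $O(n\log^2 n)$ edges always exists, and can be found in polynomial time. This one subgraph meets the above bound for all $k\ge 2$ at once. It also improves on the size $n^{1+2/\sqrt{\ln n}}$ obtained for stretch $3$ in [Balig\'acs et al., 2026]. The proof consists of one pigeonhole argument and one induction.
\end{abstract}

\section{Introduction}

A \emph{temporal graph}, in the model of Kempe, Kleinberg, and Kumar~\cite{KKK02}, is a graph whose edges are labeled with the time at which they are available. One travels in it along \emph{temporal paths}, that is, paths whose labels never decrease. Such graphs can be hard to sparsify: merely preserving which vertices reach which others may take $\Omega(n^2)$ edges~\cite{AF16}. Complete temporal graphs, or \emph{temporal cliques}, behave much better, as was discovered by Casteigts, Peters, and Schoeters~\cite{CPS21}.

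Bil\`o, D'Angelo, Gual\`a, Leucci, and Rossi~\cite{BDGLR22} showed that a temporal clique can be sparsified while also keeping paths short. Call a subgraph of the clique a \emph{temporal $\alpha$-spanner}, or a spanner of \emph{stretch} $\alpha$, if it joins every ordered pair of vertices by a temporal path with at most $\alpha$ edges. Their main theorem~\cite[Theorem~1]{BDGLR22} says that, for every temporal clique on $n$ vertices and every integer $k\ge1$, one can compute in polynomial time a temporal $(2k-1)$-spanner with
\begin{equation}\label{eq:tradeoff}
O\big(k\,n^{1+1/k}\log^{1-1/k} n\big)
\end{equation}
edges. The proof builds $k-1$ levels of clusters, each with its own degree threshold, hitting set, and special vertices. It then adds edges in three phases, and routes each pair by a case analysis on the level at which its path leaves the hierarchy.

The bound~\eqref{eq:tradeoff} is smallest for $k=\Theta(\log n)$, where it becomes $O(n\log^2 n)$. This suggests a way around the hierarchy: \emph{can one reach size $O(n\log^2 n)$ directly, using paths of only three edges?}

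\subsection{Our results}

We show that one can. Every temporal clique has a temporal $3$-spanner with at most $2n\lceil 2\log_2 n\rceil^2$ edges, and a deterministic polynomial-time algorithm finds one (Theorem~\ref{thm:main}). The theorem of~\cite{BDGLR22} follows for every $k$, with an absolute constant in~\eqref{eq:tradeoff} (Corollary~\ref{cor:tradeoff}). Stretch $3$ is best possible, since stretch $2$ may require $\Omega(n^2)$ edges~\cite{BDGLR22}.

The idea is to connect only \emph{half} of the pairs that still need a path. We split the sources in two and the targets in two by comparing labels with that of a median edge. This divides the pairs into four blocks. Two stars connect one block, and we give up the opposite block, which is no larger. The other two blocks have no source and no target in common, so recursing on them costs $O(n)$ edges at each of $O(\log n)$ levels. After $O(\log n)$ repetitions no pair is left. The argument uses no clustering, no hitting sets, and no external result, and it has no parameter to optimize.

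\subsection{Related work}

The closest work is by Balig\'acs, Bil\`o, Bla\v{z}ej, Dumas, and Zych-Pawlewicz~\cite{BBBDZ26}. They already replace clustering with a simple recursion and obtain temporal $3$-spanners of size $n^{1+2/\sqrt{\ln n}}$, the best previous bound that we are aware of. This implies~\eqref{eq:tradeoff} for $k\le\frac12\sqrt{\ln n}$, but not for $k=\Theta(\log n)$. Our basic step is theirs: two stars with adjacent centers connect a whole block of pairs, and a counting argument finds good centers. In particular, Lemma~\ref{lemma:median} is essentially the balanced case of their \textsc{Zorro} procedure, stated for matrices. Paths of the same shape occur in the $3$-spanner of~\cite{BDGLR22}, and routing many pairs through one edge also underlies the pivot edges of Angrick et al.~\cite{ABF24}.

The difference lies in the recursion. The algorithm of~\cite{BBBDZ26} handles \emph{all} the remaining pairs, by three recursive calls that share sources and targets. This leads to the recurrence $K(n)\le 2n+2K(f(n))+K(n-f(n))$, which is solved for the unbalanced split $f(n)=\lceil ne^{-\sqrt{\ln n}}\rceil$ through a series of analytic estimates. What is new here is to take medians with respect to an arbitrary set of pending pairs, and to postpone one block. The subproblems then do not overlap, and their costs simply add up. Repeatedly serving a constant fraction of what is left is a standard device: it is used for cliques with few distinct labels in~\cite{BDGLR22} and, together with postponing part of the input to separate the rest, in low-diameter decompositions of static graphs~\cite{LS93}.

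When the length of the paths is not restricted, $O(n\log n)$ edges were shown to suffice in~\cite{CPS21}, with simpler proofs in~\cite{ABF24,CCC25}. Balig\'acs~\cite{Bal26} recently lowered this to $7n$. These results do not provide the stretch required in~\eqref{eq:tradeoff}.

\section{Model and preliminaries}

Throughout, $G$ is an undirected complete graph on a set $V$ of $n\ge2$ vertices, and the edge $(u,v)$ has time-label $\lambda(u,v)=\lambda(v,u)\in\mathbb{N}^+$. Labels need not be distinct. The \emph{size} of a subgraph is its number of edges, and $\log$ is the logarithm in base $2$.

A set of edges \emph{covers} an ordered pair $(u,v)$ if it contains a temporal path with at most $3$ edges from the \emph{source} $u$ to the \emph{target} $v$. Thus a temporal $3$-spanner is a subgraph whose edges cover all ordered pairs of distinct vertices. Since distinct vertices are at distance $1$ in $G$, our notion of stretch agrees with the multiplicative one of~\cite{BDGLR22}.

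To avoid special cases we set $\lambda(v,v)=0$, as is done in the reduction from cliques to bicliques~\cite{ABF24,Bal26}. Suppose that $u,x,y,v$ are vertices, not necessarily distinct, such that
\begin{equation}\label{eq:walk}
\lambda(u,x)\le\lambda(x,y)\le\lambda(y,v).
\end{equation}
Cutting loops and other closed subwalks out of the walk $u,x,y,v$ leaves a path whose labels form a subsequence of~\eqref{eq:walk}. Hence the non-loop edges among $(u,x)$, $(x,y)$, $(y,v)$ cover $(u,v)$.

Our only tool is the following pigeonhole fact.

\begin{lemma}\label{lemma:median}
Every real $m\times m$ matrix, with $m\ge1$, has an entry $t$ such that at least half of the entries in its column are at most $t$, and at least half of the entries in its row are at least $t$.
\end{lemma}
\begin{proof}
Call an entry \emph{low} if it fails the first condition and \emph{high} if it fails the second. Each column has fewer than $m/2$ low entries, because all of them are less than or equal to the largest one, which is itself low. Symmetrically, each row has fewer than $m/2$ high entries. So fewer than $m^2$ entries are low or high.
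\end{proof}

\section{Spanners for temporal cliques}

We first show how to cover half of any given set of pairs with $O(n\log n)$ edges. We then repeat this step to get a temporal $3$-spanner, and finally compare its size with~\eqref{eq:tradeoff}.

\subsection{Covering half of the pairs}

The procedure $\Half$ (Algorithm~\ref{alg:half}) receives two possibly overlapping sets $A,B\subseteq V$ and a set of pairs $D=\{(u_1,v_1),\dots,(u_m,v_m)\}\subseteq A\times B$. If $D$ is empty, it returns no edges.

Otherwise, it applies Lemma~\ref{lemma:median} to the $m\times m$ matrix $M_{ij}=\lambda(u_i,v_j)$. Notice that there is one row and one column \emph{per pair}, so the same vertex may index several of them. Let $M_{ij}$ be the entry provided by the lemma, and put $x=v_j$ and $y=u_i$, so that $M_{ij}=\lambda(x,y)$. We split $A$ and $B$ as follows:
\begin{equation}\label{eq:split}
\begin{aligned}
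A_1&=\{u\in A \mid \lambda(u,x)\le\lambda(x,y)\}, &\qquad A_0&=A\setminus A_1,\\
B_1&=\{v\in B \mid \lambda(x,y)\le\lambda(y,v)\}, & B_0&=B\setminus B_1.
\end{aligned}
\end{equation}
This partitions $D$ into four blocks $D_{ab}=D\cap(A_a\times B_b)$, for $a,b\in\{0,1\}$. As $(u,v)$ ranges over $D$, column $j$ of $M$ lists the labels $\lambda(u,x)$ and row $i$ lists the labels $\lambda(y,v)$. The two conditions of Lemma~\ref{lemma:median} therefore read
\begin{equation}\label{eq:half}
|D_{11}|+|D_{10}|\ge \frac m2 \qquad\text{and}\qquad |D_{11}|+|D_{01}|\ge \frac m2 .
\end{equation}
The procedure selects the set $S$ of all edges that join $x$ to $A_1$ or $y$ to $B_1$, recurses on $D_{10}$ and on $D_{01}$, and ignores $D_{00}$.

\begin{algorithm}[ht]\small
\caption{\small $\Half(A,B,D)$ covers at least half of the pairs in $D\subseteq A\times B$.}
\label{alg:half}
\lIf{$D=\emptyset$}{\Return $\emptyset$}
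Choose $x$ and $y$ using Lemma~\ref{lemma:median}, and split $A$ and $B$ as in~\eqref{eq:split}\;
$S\gets\{(u,x)\mid u\in A_1\setminus\{x\}\}\cup\{(y,v)\mid v\in B_1\setminus\{y\}\}$\;
\Return $S\cup\Half(A_1,B_0,D_{10})\cup\Half(A_0,B_1,D_{01})$\;
\end{algorithm}

\begin{lemma}\label{lemma:half}
Let $h\ge0$ be an integer and let $D\subseteq A\times B$ satisfy $|D|<2^h$. Then $\Half(A,B,D)$ returns at most $h(|A|+|B|)$ edges, and they cover at least half of the pairs in $D$.
\end{lemma}
\begin{proof}
We use induction on $h$. The claim is trivial if $D$ is empty, and in particular if $h=0$. Let then $m=|D|\ge1$. The first inequality in~\eqref{eq:half} leaves at most $m/2<2^{h-1}$ pairs for $D_{01}$, and the second does the same for $D_{10}$. So the inductive hypothesis applies to both recursive calls.

Since $y\in A_1$, the set $S$ contains the edge $(x,y)$ unless $x=y$. Every $(u,v)\in D_{11}$ satisfies~\eqref{eq:walk}, and is therefore covered by $S$. By the inductive hypothesis and~\eqref{eq:half}, the number of covered pairs of $D$ is at least
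\[
|D_{11}|+\frac{|D_{10}|}{2}+\frac{|D_{01}|}{2}
=\frac{|D_{11}|+|D_{10}|}{2}+\frac{|D_{11}|+|D_{01}|}{2}\ge\frac m2 .
\]
As $|S|\le|A|+|B|$, the number of returned edges is at most
\[
|A|+|B|+(h-1)(|A_1|+|B_0|)+(h-1)(|A_0|+|B_1|)=h(|A|+|B|). \qedhere
\]
\end{proof}

\subsection{Our temporal \texorpdfstring{\boldmath $3$}{3}-spanner}

Start with $H=(V,\emptyset)$. As long as the set $D$ of ordered pairs of distinct vertices not covered by the edges of $H$ is nonempty, add $\Half(V,V,D)$ to $H$.

\begin{theorem}\label{thm:main}
For every temporal clique on $n$ vertices, this algorithm runs in polynomial time and outputs a temporal $3$-spanner of size at most $2n\lceil2\log n\rceil^2$.
\end{theorem}
\begin{proof}
Let $h=\lceil 2\log n\rceil$, so that initially $|D|=n(n-1)<2^h$. By Lemma~\ref{lemma:half}, each round adds at most $2nh$ edges and removes at least half of the pairs from $D$. Hence $D$ is empty after at most $h$ rounds, and $H$ is then a temporal $3$-spanner with at most $2nh^2$ edges.

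In each round the recursion is binary and has depth at most $h$, so it makes $O(2^h)=O(n^2)$ calls. Each call inspects a matrix of order less than $n^2$, and $D$ can be updated by listing the paths of $H$ with at most $3$ edges. The running time is thus polynomial.
\end{proof}

\subsection{The bound for temporal \texorpdfstring{\boldmath $(2k-1)$}{(2k-1)}-spanners}

The main theorem of~\cite{BDGLR22} now follows.

\begin{corollary}\label{cor:tradeoff}
For every temporal clique $G$ on $n$ vertices and every integer $k\ge1$, a temporal $(2k-1)$-spanner of $G$ of size $O(kn^{1+1/k}\log^{1-1/k}n)$ can be computed in polynomial time. The hidden constant does not depend on $k$.
\end{corollary}
\begin{proof}
For $k=1$, take $G$ itself. For $k\ge2$, take the spanner of Theorem~\ref{thm:main}, which has stretch $3\le 2k-1$ and size $O(n\log^2 n)$. Using $ke^{t/k}\ge t$ with $t=\ln(n/\log n)$, we get
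\[
kn^{1+1/k}\log^{1-1/k}n
= n\log n\cdot k\Big(\frac{n}{\log n}\Big)^{1/k}
\ge n\log n\cdot\ln\frac{n}{\log n}
=\Omega(n\log^2 n). \qedhere
\]
\end{proof}

\section{Conclusions}

The whole size-stretch trade-off of~\cite{BDGLR22} for temporal cliques is met, for every $k\ge2$, by a single temporal $3$-spanner with $O(n\log^2n)$ edges. One logarithmic factor is the depth of the recursion and the other is the number of rounds. We do not know whether either can be avoided. In particular, the questions of~\cite{Bal26,BBBDZ26} remain open: do $O(n)$ edges suffice for stretch $3$, or at least for some constant stretch?

\end{document}
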